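\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\newterm}{\textsf}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\Jac}{\op{Jac}}
\newcommand{\Kos}{\op{Kos}}
\newcommand{\Ku}{\op{Ku}}
\newcommand{\Db}{\op{D}^{\op{b}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\sC}{\mathsf C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

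\numberwithin{equation}{section}

\title[Indecomposability of Kuznetsov components]{Annihilators of projection kernels and the indecomposability of Kuznetsov components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\labelenumi}{\emph{\alph{enumi})}}

\begin{abstract}
We prove that the Kuznetsov component of a smooth Fano hypersurface of degree $d \geq 3$ in $\PP^{n-1}$ has no nontrivial semi-orthogonal decomposition whenever $d$ divides $n+1$. In particular, it contains no exceptional objects and no phantoms. None of these categories is Calabi-Yau. The same method applies to cyclic covers of projective space.

The proof studies the action of the Jacobian algebra on the kernels of the projection functors. For every smooth Fano hypersurface of degree and dimension at least three, it shows that one of the two components of a decomposition is annihilated by all forms of degree $m$, the least nonnegative residue of $-n$ modulo $d$. We rule out such a component when $m=1$. We do not decide whether one can exist when $m \geq 2$.
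\end{abstract}

\maketitle

\section{Introduction}

Semi-orthogonal decompositions cut the derived category of a variety into pieces which often carry its most interesting geometry. The standard example is a smooth hypersurface $X \subset \PP^{n-1}$ of degree $d<n$, for which
\begin{displaymath}
 \Db(X) = \langle \Ku(X), \cO_X, \ldots, \cO_X(n-d-1) \rangle.
\end{displaymath}
The category $\Ku(X)$ is the Kuznetsov component. It is usually treated as a basic building block, so one would like to know that it cannot be cut any further. This fails for even-dimensional quadrics and for cubic surfaces. Is $\Ku(X)$ indecomposable once the degree and the dimension of $X$ are both at least three?

In this article, we answer the question affirmatively when $d$ divides $n+1$, and we constrain the possible decompositions for all other values of $n$ and $d$. We first describe what is known.

Interest in $\Ku(X)$ goes back to A. Kuznetsov's work on the rationality of cubic fourfolds \cite{KuzCubic}. Its Serre functor satisfies $\mathbb S^d \cong [n(d-2)]$, and $\mathbb S$ is itself a shift when $d$ divides $n$ \cite{KuzCY}. In that Calabi-Yau case, Serre duality makes every semi-orthogonal decomposition completely orthogonal, and indecomposability follows from connectedness \cite[Proposition 5.1]{KuzCY}. The argument is usually credited to T. Bridgeland. It breaks down if only a power of $\mathbb S$ is a shift, as the derived categories of Dynkin quivers show.

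For varieties, one can go beyond the Calabi-Yau case by using sections of the canonical bundle. S. Okawa did so for curves \cite{Oka}, and K. Kawatani and Okawa proved that one component of any decomposition is supported on the canonical base locus \cite{KO}. A canonical form is a natural transformation from the identity to a shift of the Serre functor. Kuznetsov's additivity theorem for Hochschild homology \cite{KuzHH} says that such transformations split along a decomposition. However, knowing the Hochschild homology of the components cannot by itself prove indecomposability. There are phantoms, that is, nonzero admissible subcategories whose Hochschild homology and Grothendieck group vanish, even on rational surfaces \cite{GO,Kra}. Excluding them requires control of individual objects, as in D. Pirozhkov's work on del Pezzo surfaces \cite{PirDP}.

For $\Ku(X)$, natural transformations can be computed. D. Orlov identified $\Ku(X)$ with the category of graded matrix factorizations of the equation $w$ of $X$ \cite{Orl}. M. Ballard, D. Favero, and L. Katzarkov described the bimodules over that category and showed that the Jacobian algebra of $w$ embeds in the algebra of morphisms from the identity to the grading shifts \cite{BFK}; see also \cite{Dyc,PV}. This ring structure has since been used to prove categorical Torelli theorems by D. Huybrechts and J. Rennemo \cite{HR}, by Pirozhkov \cite{PirTor}, and by X. Lin and S. Zhang \cite{LZ}.

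Let us state our results. We work over an algebraically closed field $k$ of characteristic zero.

\begin{theorem} \label{thm: main}
 Let $X \subset \PP^{n-1}$ be a smooth hypersurface of degree $d$ with $3 \leq d < n$. If $d$ divides $n+1$, then $\Ku(X)$ has no nontrivial semi-orthogonal decomposition.
\end{theorem}

This covers infinitely many dimensions in each degree. Together with the Calabi-Yau case, it shows that the Kuznetsov component of a smooth cubic of dimension at least three is indecomposable unless, possibly, the dimension is $2$ modulo $3$. To our knowledge, indecomposability was not previously known for any series of hypersurfaces of unbounded dimension and degree at least three outside the Calabi-Yau case. Theorem~\ref{thm: covers} gives the corresponding statement for cyclic covers of projective space.

The first half of the proof needs no divisibility assumption. A form $g$ of degree $i$ gives a morphism $E \to E(i)$ for each matrix factorization $E$. We say that $g$ annihilates $E$ if this morphism is null-homotopic.

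\begin{theorem} \label{thm: annihilation intro}
 Let $X \subset \PP^{n-1}$ be a smooth hypersurface of degree $d$ with $3 \leq d < n$ and $n \geq 5$. Let $m$ be the least nonnegative residue of $-n$ modulo $d$. If $\Ku(X) = \langle \cA, \cB \rangle$, then, under Orlov's equivalence, one of the two components consists of objects annihilated by every form of degree $m$.
\end{theorem}

This plays the role of the theorem of Kawatani and Okawa. Every matrix factorization of $w$ is supported at the origin, so supports carry no information here and one has to work with annihilators.

To prove Theorem~\ref{thm: annihilation intro}, we show that a decomposition splits the degree $m$ part of the Jacobian algebra into two subspaces whose product is zero. An argument in the style of R. Donagi's symmetrizer lemma \cite{Don} forces one of them to vanish. This is done in Section~\ref{sec: kernels}. In Section~\ref{sec: linear}, we show that the objects annihilated by all linear forms are sums of twists and shifts of the Koszul factorization of the residue field. When $n \geq d$, a rank count shows that no nonzero thick subcategory can consist of such objects. Theorem~\ref{thm: main} follows in Section~\ref{sec: Fano}.

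We do not settle the opening question in full. For $m \geq 2$, Theorem~\ref{thm: annihilation intro} is all that we prove.

\section{Background on graded factorizations} \label{sec: background}

Let $S = k[x_1,\ldots,x_N]$, graded by $\deg x_j = a_j > 0$, and let $\fm = (x_1,\ldots,x_N)$. For a graded module $M$, set $M(i)_j = M_{i+j}$. Let $w \in \fm^2$ be homogeneous of degree $d$, and assume that the origin is its only critical point. The \newterm{Jacobian algebra} is
\begin{displaymath}
 \Jac(w) := S/(\partial_1 w, \ldots, \partial_N w).
\end{displaymath}
We call the grading \newterm{standard} if all $a_j = 1$. In that case we write $n$ for $N$.

\begin{definition}
 A \newterm{factorization} $E$ of $w$ consists of finitely generated graded $S$-modules and degree zero maps
 \begin{displaymath}
  E_{-1} \overset{\delta}{\longrightarrow} E_0 \overset{\delta}{\longrightarrow} E_{-1}(d)
 \end{displaymath}
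 with $\delta^2 = w$. It is a \newterm{matrix factorization} if $E_{-1}$ and $E_0$ are free. A matrix factorization is \newterm{reduced} if the entries of $\delta$ lie in $\fm$.

 We denote the dg-category of matrix factorizations by $\sC(w)$ and its homotopy category by $\cC(w)$. The latter is triangulated, and $[2] = (d)$. A morphism $E \to F(i)[t]$ has \newterm{charge} $t + 2i/d$.
\end{definition}

\begin{definition}
 For $g \in S_i$, let $g_E : E \to E(i)$ be multiplication by $g$. We say that $g$ \newterm{annihilates} $E$ if $g_E = 0$ in $\cC(w)$. It annihilates a subcategory if it annihilates each of its objects.
\end{definition}

The objects annihilated by $g$ are closed under isomorphisms, finite sums, summands, twists, and shifts. They need not be closed under cones.

\begin{proposition} \label{prop: basics}
 The category $\cC(w)$ has the following properties.
 \begin{enumerate}
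  \item It is equivalent to the quotient of the homotopy category of all factorizations by the thick subcategory generated by totalizations of bounded exact complexes. In this quotient, morphisms out of a matrix factorization are homotopy classes of maps.
  \item Every object is isomorphic to a reduced matrix factorization, and the Krull-Schmidt theorem holds.
  \item The functor $\mathbb S = (-\sum_j a_j)[N]$ is a Serre functor.
 \end{enumerate}
\end{proposition}

\begin{proof}
 Part a) is due to Positselski; in this form it is \cite[Proposition 3.14]{BFK}. For b), a unit entry of $\delta$ splits off a contractible summand \cite{Eis}. The closed degree zero endomorphisms of $E$ form a finite-dimensional algebra which surjects onto $\Hom_{\cC(w)}(E,E)$. Idempotents lift along this surjection, and they split because graded projective $S$-modules are free. Part c) is graded Auslander duality; see \cite[Theorem 1.2]{FK}.
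\end{proof}

\begin{definition}
 Let $m$ be the least nonnegative residue of $-\sum_j a_j$ modulo $d$.
\end{definition}

Since $(d) = [2]$, the twist $(m)$ differs from $\mathbb S$ by a shift. Writing $\Hom^\bullet$ for the sum of the morphism spaces over all shifts, we obtain
\begin{equation} \label{eq: serre}
 \Hom^\bullet(E,F) = 0 \quad \Longleftrightarrow \quad \Hom^\bullet(F,E(m)) = 0.
\end{equation}

\begin{theorem} \label{thm: Orlov}
 Let $Y$ be the zero locus of $w$ in the weighted projective stack $\PP(a_1,\ldots,a_N)$, and assume that $\iota := \sum_j a_j - d$ is positive. Then $\cC(w)$ is equivalent to
 \begin{displaymath}
  \Ku(Y) := \langle \cO_Y, \ldots, \cO_Y(\iota-1) \rangle^{\perp} \subset \Db(Y).
 \end{displaymath}
\end{theorem}

\begin{proof}
 This is Orlov's theorem \cite{Orl}; see also \cite[Theorem 6.13]{BFK}. Twists and mutations identify the complements of all blocks of $\iota$ consecutive line bundles.
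\end{proof}

Next, we turn to kernels. A \newterm{bimodule} $M$ assigns a complex $M(E,F)$ to each pair of objects of $\sC = \sC(w)$, contravariantly in $E$ and covariantly in $F$. Morphisms of bimodules are always taken in the derived category. The diagonal bimodule is $\Delta(E,F) := \sC(E,F)$. We write $h_E = \sC(\bullet,E)$ and $h^F = \sC(F,\bullet)$. By the Yoneda lemma,
\begin{equation} \label{eq: yoneda}
 \Hom^\bullet(h_E \otimes_k h^F, M) \cong \op{H}^\bullet M(E,F).
\end{equation}

\begin{definition}
 The twist $M(i)$ is the bimodule $(E,F) \mapsto M(E(-i),F)$. For $g \in S_i$, let $g_M : M \to M(i)$ be the map induced by $g : E(-i) \to E$.
\end{definition}

These maps are natural in $M$, so $g_{M'} \circ \psi = \psi(i) \circ g_M$ for every morphism $\psi: M \to M'$. They commute with twists, and composing them multiplies the forms.

\begin{theorem} \label{thm: BFK}
 For a $d$-th root of unity $\zeta$, set
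 \begin{displaymath}
  c_\zeta := \sum_{j \,:\, \zeta^{a_j} \neq 1} \left( 1 - \frac{2a_j}{d} \right).
 \end{displaymath}
 For every $i$, the assignment $g \mapsto g_\Delta$ induces an injection
 \begin{displaymath}
  \Jac(w)_i \longrightarrow \Hom(\Delta,\Delta(i)).
 \end{displaymath}
 It is an isomorphism if $2i/d < c_\zeta$ for all $\zeta \neq 1$.
\end{theorem}

\begin{proof}
 We apply \cite[Theorems 1.1 and 1.2]{BFK} with $G = \mathbb G_m$. The computation there is $S$-linear. It expresses the morphisms from $\Delta$ to its twists and shifts as a sum over the $d$-th roots of unity. The restriction $w_\zeta$ of $w$ to the fixed space of $\zeta$ has an isolated critical point, so the summand for $\zeta$ is a copy of $\Jac(w_\zeta)$. Its generator is a morphism $\Delta \to \Delta(-b)[r]$, where $r$ is the number of variables moved by $\zeta$ and $b$ is the sum of their degrees. Hence all its nonzero homogeneous elements have charge at least $c_\zeta$. The summand for $\zeta = 1$ is generated by the identity of $\Delta$.
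\end{proof}

\section{Annihilators of projection kernels} \label{sec: kernels}

\subsection{Splitting the forms of degree $m$}

\begin{definition}
 A \newterm{semi-orthogonal decomposition} $\cT = \langle \cA, \cB \rangle$ of a triangulated category is a pair of strictly full triangulated subcategories such that $\Hom(\cB,\cA) = 0$ and every object $F$ fits in an exact triangle
 \begin{displaymath}
  B_F \to F \to A_F \to B_F[1]
 \end{displaymath}
 with $B_F \in \cB$ and $A_F \in \cA$. It is \newterm{trivial} if $\cA = 0$ or $\cB = 0$.
\end{definition}

Each component is the orthogonal of the other, so both are thick. For the rest of this section, fix a decomposition $\cC(w) = \langle \cA, \cB \rangle$. Let $\mathsf B \subset \sC$ be the full dg-subcategory on the objects of $\cB$.

\begin{definition}
 The \newterm{projection kernels} are the bimodules $P := \sC \otimes^{\mathbf L}_{\mathsf B} \sC$ and $Q$ in the exact triangle
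 \begin{equation} \label{eq: triangle}
  P \overset{\epsilon}{\longrightarrow} \Delta \overset{u}{\longrightarrow} Q \longrightarrow P[1],
 \end{equation}
 where $\epsilon$ is given by composition.
\end{definition}

The map $h_{B_F} \to h_F$ is a quasi-isomorphism after restriction to $\mathsf B$. Therefore,
\begin{equation} \label{eq: values}
 P(\bullet,F) \simeq h_{B_F}, \qquad Q(\bullet,F) \simeq h_{A_F}.
\end{equation}
In particular, if $g_P = 0$, then $g$ annihilates $\cB$. If $g_Q = 0$, then $g$ annihilates $\cA$.

The next lemma is the vanishing which underlies Kuznetsov's additivity theorem \cite{KuzHH}. We include a proof, which uses Serre duality only through \eqref{eq: serre}.

\begin{lemma} \label{lemma: vanishing}
 We have
 \begin{enumerate}
  \item $\Hom^\bullet(P,Q(m)) = 0$, and
  \item $\Hom^\bullet(Q,P(m)) = 0$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 By the bar resolution, $P$ lies in the localizing subcategory generated by the bimodules $h_B \otimes_k h^{B'}$ with $B,B' \in \cB$. Equations \eqref{eq: yoneda} and \eqref{eq: values} give
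 \begin{displaymath}
  \Hom^\bullet(h_B \otimes_k h^{B'},Q(m)) \cong \Hom^\bullet(B, A_{B'}(m)).
 \end{displaymath}
 This vanishes because $A_{B'} = 0$, which proves a).

 The bar resolution of $Q \simeq Q \otimes^{\mathbf L}_{\sC} \sC$ shows that $Q$ lies in the localizing subcategory generated by the bimodules $Q(\bullet,F') \otimes_k h^F$. By \eqref{eq: values}, these have the form $h_A \otimes_k h^F$ with $A \in \cA$. We have
 \begin{displaymath}
  \Hom^\bullet(h_A \otimes_k h^{F},P(m)) \cong \Hom^\bullet(A, B_F(m)).
 \end{displaymath}
 Since $\Hom^\bullet(B_F,A) = 0$, this vanishes by \eqref{eq: serre}.
\end{proof}

\begin{proposition} \label{prop: splitting}
 Assume that $2m/d < c_\zeta$ for all $\zeta \neq 1$. Then the subspaces
 \begin{displaymath}
  W_P := \{ g \in \Jac(w)_m \mid g_P = 0 \}, \qquad W_Q := \{ g \in \Jac(w)_m \mid g_Q = 0 \}
 \end{displaymath}
 are well-defined and satisfy
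 \begin{displaymath}
  \Jac(w)_m = W_P \oplus W_Q, \qquad W_P \cdot W_Q = 0 \ \text{ in } \Jac(w)_{2m}.
 \end{displaymath}
\end{proposition}

\begin{proof}
 By Lemma~\ref{lemma: vanishing} a), composition with $\epsilon(m)$ and with $u$ gives isomorphisms
 \begin{equation} \label{eq: cancel}
  \Hom(P,P(m)) \cong \Hom(P,\Delta(m)), \qquad \Hom(Q,Q(m)) \cong \Hom(\Delta,Q(m)).
 \end{equation}
 By naturality, $\epsilon(m) \circ g_P = g_\Delta \circ \epsilon$ and $g_Q \circ u = u(m) \circ g_\Delta$. So $g_P$ and $g_Q$ depend only on $g_\Delta$, and
 \begin{equation} \label{eq: criteria}
  g_P = 0 \Longleftrightarrow g_\Delta \circ \epsilon = 0, \qquad g_Q = 0 \Longleftrightarrow u(m) \circ g_\Delta = 0.
 \end{equation}
 We identify $\Jac(w)_m$ with $\Hom(\Delta,\Delta(m))$ using Theorem~\ref{thm: BFK}.

 First, we check that the two subspaces span. Let $g \in \Jac(w)_m$. By Lemma~\ref{lemma: vanishing} b), there is a morphism $\psi : Q \to \Delta(m)$ with $u(m) \circ \psi = g_Q$. The composition $\psi \circ u$ equals $g'_\Delta$ for some $g' \in \Jac(w)_m$. Since $u \circ \epsilon = 0$, we have $g' \in W_P$. Moreover,
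 \begin{displaymath}
  u(m) \circ g'_\Delta = g_Q \circ u = u(m) \circ g_\Delta,
 \end{displaymath}
 so $g - g' \in W_Q$.

 Next, let $g \in W_P \cap W_Q$. By \eqref{eq: criteria}, we can write $g_\Delta = \psi \circ u$ for some $\psi : Q \to \Delta(m)$, and $u(m) \circ \psi \circ u = 0$. By \eqref{eq: cancel}, $u(m) \circ \psi = 0$. Hence $\psi$ factors through $P(m)$, and it vanishes by Lemma~\ref{lemma: vanishing} b). Thus $g = 0$.

 Finally, let $g \in W_P$ and $g' \in W_Q$. By \eqref{eq: criteria}, we can write $g'_\Delta = \epsilon(m) \circ \psi'$ for some $\psi' : \Delta \to P(m)$. Then
 \begin{displaymath}
  (gg')_\Delta = g_\Delta(m) \circ \epsilon(m) \circ \psi' = (g_\Delta \circ \epsilon)(m) \circ \psi' = 0.
 \end{displaymath}
 The injectivity in Theorem~\ref{thm: BFK} gives $gg' = 0$ in $\Jac(w)_{2m}$.
\end{proof}

\subsection{A symmetrizer argument}

Assume now that the grading is standard, that $n \geq 2$, and that $d \geq 3$. The algebra $\Jac(w)$ is an Artinian complete intersection with socle degree
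\begin{displaymath}
 \sigma := n(d-2).
\end{displaymath}
Multiplication gives perfect pairings $\Jac(w)_i \times \Jac(w)_{\sigma-i} \to \Jac(w)_\sigma$.

\begin{lemma} \label{lemma: symmetrizer}
 Assume that $2m < \sigma$. If $\Jac(w)_m = W_1 \oplus W_2$ and $W_1 \cdot W_2 = 0$, then $W_1 = 0$ or $W_2 = 0$.
\end{lemma}

\begin{proof}
 This is clear if $m = 0$, so let $m \geq 1$. We first show that
 \begin{equation} \label{eq: disjoint}
  S_1W_1 \cap S_1W_2 = 0 \ \text{ in } \Jac(w)_{m+1}.
 \end{equation}
 An element $v$ of the intersection is killed by both $W_2$ and $W_1$, hence by $\Jac(w)_m$. Since $\sigma - m - 1 \geq m$ and the algebra is generated in degree one, $v$ is killed by $\Jac(w)_{\sigma-m-1}$. The pairing is perfect, so $v=0$.

 Let $p_1, p_2 : S_m \to \Jac(w)_m$ be the quotient map followed by the projections onto $W_1$ and $W_2$. Suppose that $\sum_j \ell_j g_j = 0$ in $S$, with $\ell_j \in S_1$ and $g_j \in S_m$. Then
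 \begin{displaymath}
  \sum_j \ell_j\, p_1(g_j) = - \sum_j \ell_j\, p_2(g_j),
 \end{displaymath}
 and both sides vanish by \eqref{eq: disjoint}. The ideal $\fm^m$ is generated by $S_m$, and its module of relations is generated by linear ones. Therefore, $p_1$ extends to a degree zero homomorphism of $S$-modules $\fm^m \to \Jac(w)$.

 The obstruction to extending this homomorphism to $S$ lies in $\Ext^1_S(S/\fm^m, \Jac(w))_0$. The composition factors of $S/\fm^m$ are $k(-i)$ for $0 \leq i < m$. Self-duality of the Koszul complex of $x_1,\ldots,x_n$ gives
 \begin{displaymath}
  \Ext^1_S(k(-i),\Jac(w))_0 \cong \op{Tor}^S_{n-1}(k,\Jac(w))_{i+n}.
 \end{displaymath}
 The Koszul complex of the partial derivatives is a minimal free resolution of $\Jac(w)$. So this space vanishes unless $i + n = (n-1)(d-1)$, that is, unless $i + 1 = (n-1)(d-2)$. But
 \begin{displaymath}
  i + 1 \leq m < \sigma/2 \leq (n-1)(d-2).
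 \end{displaymath}
 Hence the obstruction vanishes, and $p_1$ is the restriction of a degree zero homomorphism $S \to \Jac(w)$. Such a homomorphism is a scalar multiple of the quotient map. The projection onto $W_1$ is therefore a scalar, which must be $0$ or $1$.
\end{proof}

\begin{theorem} \label{thm: annihilation}
 Assume that the grading is standard, $n \geq 2$, $d \geq 3$, and $2m < n(d-2)$. If $\cC(w) = \langle \cA, \cB \rangle$, then $S_m$ annihilates $\cA$ or $S_m$ annihilates $\cB$.
\end{theorem}

\begin{proof}
 We have $c_\zeta = \sigma/d$ for all $\zeta \neq 1$, so Proposition~\ref{prop: splitting} applies. By Lemma~\ref{lemma: symmetrizer}, either $W_P$ or $W_Q$ is all of $\Jac(w)_m$. By \eqref{eq: values}, $S_m$ annihilates $\cB$ in the first case and $\cA$ in the second.
\end{proof}

\begin{remark}
 For $m=0$, the conclusion says that one component is zero, which recovers the Calabi-Yau case. For a cubic surface, $2m = \sigma = 4$, so the hypothesis fails by the smallest possible margin.
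\end{remark}

\section{Factorizations annihilated by linear forms} \label{sec: linear}

We begin with two observations which hold for arbitrary weights.

\begin{definition}
 For a matrix factorization $E$, the quotient $E/\fm E$ is a $\Z/2$-graded complex of vector spaces. The \newterm{reduced rank} $\rho(E)$ is the total dimension of its homology.
\end{definition}

The reduced rank depends only on the isomorphism class of $E$ in $\cC(w)$. It is additive on direct sums and invariant under twists and shifts.

For forms $g_1,\ldots,g_r$, let $E \otimes \Kos(g_1,\ldots,g_r)$ be the totalization of the tensor product of $E$ with their Koszul complex. The following splitting is standard; compare \cite{Dyc}.

\begin{lemma} \label{lemma: koszul splitting}
 If $g_1,\ldots,g_r$ annihilate $E$, then $E$ is a summand of $E \otimes \Kos(g_1,\ldots,g_r)$ in $\cC(w)$.
\end{lemma}

\begin{proof}
 The factorization $E \otimes \Kos(g_1)$ is the cone of $g_1 : E(-\deg g_1) \to E$. This morphism is zero, so the cone is isomorphic to $E \oplus E(-\deg g_1)[1]$. It is therefore annihilated by $g_2,\ldots,g_r$, and we conclude by induction on $r$.
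\end{proof}

For the rest of this section, the grading is standard and $d \geq 3$. Choose forms $w_i$ of degree $d-1$ and $w_{ij}$ of degree $d-2$ with
\begin{displaymath}
 w = \sum_i x_i w_i, \qquad w_i = \sum_j x_j w_{ij}.
\end{displaymath}
Let $V$ be a vector space with a basis $e_1,\ldots,e_n$, placed in degree one. On $\Lambda^\bullet V$, let $\lambda_i$ be exterior multiplication by $e_i$, and let $\iota_i$ be contraction with the dual basis vector.

\begin{definition}
 The \newterm{Koszul factorization} $K$ is given by
 \begin{displaymath}
  K_0 := \bigoplus_{l \geq 0} \Lambda^{2l} V \otimes_k S(ld), \quad K_{-1} := \bigoplus_{l \geq 0} \Lambda^{2l+1} V \otimes_k S(ld), \quad \delta := \sum_i (x_i \iota_i + w_i \lambda_i).
 \end{displaymath}
\end{definition}

It is reduced, so $\rho(K) = 2^n$. We also regard the residue field $k$ as a factorization, with $E_0 = k$ and $E_{-1} = 0$.

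\begin{lemma} \label{lemma: K}
 Under the equivalence of Proposition~\ref{prop: basics} a), we have $K \cong k$. The endomorphism algebra of $K$ is $k$. If $n < d$, then $K$ is exceptional.
\end{lemma}

\begin{proof}
 The first statement is due to Eisenbud \cite{Eis}; see \cite[Proposition 3.20]{BFK}. Hence morphisms from $K$ to its twists and shifts are computed by the complex of maps from $K$ to $k$. This complex is $\Lambda^\bullet V^\vee$ with zero differential. The summand $\Lambda^j V^\vee$ gives morphisms $K \to K(-j)[j]$, of charge $j(1-2/d)$. The charge is zero only for $j = 0$, which gives the second statement. The summand $\Lambda^j V^\vee$ contributes to $\Hom^\bullet(K,K)$ only if $d$ divides $j$, which gives the third.
\end{proof}

\begin{proposition} \label{prop: classification}
 If all linear forms annihilate $E$, then $E$ is a direct sum of twists and shifts of $K$. In particular, $2^n$ divides $\rho(E)$.
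\end{proposition}

\begin{proof}
 We may assume that $E$ is reduced. Tensoring $E$ with the Koszul resolution of $k$ gives a bounded exact complex of factorizations. So Proposition~\ref{prop: basics} a) yields
 \begin{displaymath}
  E \otimes \Kos(x_1,\ldots,x_n) \cong E/\fm E.
 \end{displaymath}
 The right side has zero differential, hence is a direct sum of twists and shifts of $k$. By Lemma~\ref{lemma: koszul splitting}, $E$ is a summand of it. By Lemma~\ref{lemma: K}, $k \cong K$ is indecomposable, and the claim follows from the Krull-Schmidt theorem.
\end{proof}

The endomorphisms in the next proof are those of \cite{Dyc}.

\begin{lemma} \label{lemma: cone}
 For $2 \leq j \leq n$, there is a morphism $\varphi_j : K \to K(-j)[j]$ with
 \begin{displaymath}
  \rho(\op{Cone} \varphi_j) = 2^{n+1} - 2^{n-j+1}.
 \end{displaymath}
 In particular, some linear form does not annihilate $\op{Cone} \varphi_j$.
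\end{lemma}

\begin{proof}
 Set
 \begin{displaymath}
  \theta_i := \iota_i - \sum_l w_{il} \lambda_l.
 \end{displaymath}
 The operator $\iota_i$ maps $K$ to $K(-1)[1]$. The operator $w_{il}\lambda_l$ maps $K$ to $K(d-1)[-1]$, which is the same object. We have $\delta \iota_i + \iota_i \delta = w_i$ and $\delta \lambda_l + \lambda_l \delta = x_l$. Therefore,
 \begin{displaymath}
  \delta \theta_i + \theta_i \delta = w_i - \sum_l w_{il} x_l = 0,
 \end{displaymath}
 and $\theta_i$ is a morphism $K \to K(-1)[1]$. Let $\varphi_j := \theta_1 \cdots \theta_j$.

 Since $d \geq 3$, the forms $w_{il}$ lie in $\fm$. So $\varphi_j$ reduces modulo $\fm$ to the operator $\iota_1 \cdots \iota_j$ on $\Lambda^\bullet V$, which has rank $2^{n-j}$. As $K$ is reduced, $\rho(\op{Cone} \varphi_j)$ is the sum of the dimensions of the kernel and the cokernel of this operator. That sum is $2(2^n - 2^{n-j})$. For $j \geq 2$, it lies strictly between $2^n$ and $2^{n+1}$. The last statement now follows from Proposition~\ref{prop: classification}.
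\end{proof}

\begin{theorem} \label{thm: thick}
 Let $\cT \subseteq \cC(w)$ be a nonzero thick subcategory annihilated by all linear forms. Then $n < d$. If $n = d-1$, then $\cT$ is generated by a single exceptional object $K(a)$.
\end{theorem}

\begin{proof}
 By Proposition~\ref{prop: classification}, $\cT$ contains $K(a)$ for some $a$. Suppose that $n \geq d$. The target of $\varphi_d(a)$ is
 \begin{displaymath}
  K(a-d)[d] = K(a)[d-2],
 \end{displaymath}
 which also lies in $\cT$. Thus $\cT$ contains the cone of $\varphi_d(a)$, contradicting Lemma~\ref{lemma: cone}.

 Now let $n = d-1$, and suppose that $\cT$ also contains $K(b)$ with $b \not\equiv a$ modulo $d$. The least positive residues of $a-b$ and $b-a$ add up to $d \geq 3$. After exchanging $a$ and $b$ if necessary, we have $a - b \equiv j$ with $2 \leq j \leq n$. Then $\cT$ contains the cone of $\varphi_j(a)$, again a contradiction. So every object of $\cT$ is a sum of shifts of $K(a)$, which is exceptional by Lemma~\ref{lemma: K}.
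\end{proof}

\section{Implications for Fano varieties} \label{sec: Fano}

\subsection{Hypersurfaces}

\begin{proof}[Proof of Theorem~\ref{thm: annihilation intro}]
 Let $w$ be the equation of $X$. Theorem~\ref{thm: Orlov} gives $\Ku(X) \cong \cC(w)$. Since $n \geq 5$ and $d \geq 3$, we have
 \begin{displaymath}
  2m \leq 2(d-1) < 5(d-2) \leq n(d-2).
 \end{displaymath}
 So Theorem~\ref{thm: annihilation} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
 Here $m=1$. As $n+1$ is a multiple of $d$ larger than $d$, we have $n \geq 2d-1 \geq 5$. Given a decomposition of $\Ku(X)$, Theorem~\ref{thm: annihilation intro} shows that one component is annihilated by all linear forms. That component is thick and $n \geq d$, so it is zero by Theorem~\ref{thm: thick}.
\end{proof}

\begin{corollary}
 Let $X$ be as in Theorem~\ref{thm: main}.
 \begin{enumerate}
  \item There is no fully faithful exact $k$-linear functor $\Db(Z) \to \Ku(X)$ with $Z$ a smooth projective variety. In particular, $\Ku(X)$ contains no exceptional object.
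  \item The category $\Ku(X)$ contains no phantom.
 \end{enumerate}
\end{corollary}

\begin{proof}
 By Theorem~\ref{thm: main}, the only nonzero admissible subcategory of $\Ku(X)$ is $\Ku(X)$ itself.

 The image of a functor as in a) is admissible because $\Db(Z)$ is saturated \cite{BK,BV}. So the functor is an equivalence. Applying $\mathbb S^d \cong [n(d-2)]$ to a skyscraper sheaf on $Z$ gives $d \dim Z = n(d-2)$. Thus $d$ divides $2n$. Since $d$ also divides $n+1$, it divides $2$, which is impossible. Taking $Z$ to be a point excludes exceptional objects.

 For b), it remains to see that $\Ku(X)$ is not itself a phantom. The classes of the linear sections of $X$ span a subgroup of rank $n-1$ in its Grothendieck group. The complement of $\Ku(X)$ accounts only for rank $n-d$.
\end{proof}

The only value of $n$ with $m = 1$ outside the Fano range is $n = d-1$. There, decompositions do exist, and the same argument finds all of them.

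\begin{corollary}
 Let $w$ define a smooth hypersurface of degree $d \geq 4$ in $\PP^{d-2}$. The nontrivial semi-orthogonal decompositions of $\cC(w)$ into two components are exactly
 \begin{displaymath}
  \langle K(a)^{\perp}, K(a) \rangle \quad \text{and} \quad \langle K(a), {}^{\perp}K(a) \rangle, \qquad 0 \leq a < d.
 \end{displaymath}
\end{corollary}

\begin{proof}
 We have $m=1$ and $n(d-2) \geq 6$. By Theorems~\ref{thm: annihilation} and~\ref{thm: thick}, one component of any nontrivial decomposition is generated by some $K(a)$. Conversely, $K(a)$ is exceptional by Lemma~\ref{lemma: K}, so it gives the two decompositions listed. It does not generate $\cC(w)$, since $2^n$ does not divide the reduced rank of $\op{Cone} \varphi_2$.
\end{proof}

\subsection{Cyclic covers}

Let $f \in k[x_1,\ldots,x_n]$ define a smooth hypersurface of degree $d = ae$, where $a,e \geq 2$. Give the variables $x_i$ degree one and a new variable $z$ degree $a$. The zero locus of
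\begin{displaymath}
 w := f + z^e
\end{displaymath}
is the cyclic cover $Y \to \PP^{n-1}$ of degree $e$ branched along $f=0$. It is Fano when $n + a > d$. The omitted case $a = 1$ gives a hypersurface.

\begin{theorem} \label{thm: covers}
 If $n + a > d$ and $d$ divides $n+a+1$, then $\Ku(Y)$ has no nontrivial semi-orthogonal decomposition.
\end{theorem}

\begin{proof}
 By Theorem~\ref{thm: Orlov}, we may work in $\cC(w)$. We have $m = 1$, $d \geq 4$, and $n \geq 2d-1-a \geq d$. Since $2a \leq d$, every $\zeta \neq 1$ satisfies
 \begin{displaymath}
  c_\zeta \geq n(1-2/d) \geq d-2 > 2/d.
 \end{displaymath}
 So Proposition~\ref{prop: splitting} applies to any decomposition. The degree one part of
 \begin{displaymath}
  \Jac(w) = \Jac(f) \otimes_k k[z]/(z^{e-1})
 \end{displaymath}
 has basis $x_1,\ldots,x_n$. The partial derivatives of $f$ have degree at least three, so a product of two nonzero linear forms is nonzero in $\Jac(w)$. Hence $W_P = 0$ or $W_Q = 0$. One component, which we call $\cT$, is therefore annihilated by $x_1,\ldots,x_n$.

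 Let $E \in \cT$. By Lemma~\ref{lemma: koszul splitting} and Proposition~\ref{prop: basics} a), $E$ is a summand of $E/(x_1,\ldots,x_n)E$. This quotient is a graded matrix factorization of $z^e$ over $k[z]$. Diagonalizing it, we can write it as the sum of a contractible factorization and twists of the factorizations
 \begin{displaymath}
  L_b := \left( k[z](-ab) \overset{z^b}{\longrightarrow} k[z] \overset{z^{e-b}}{\longrightarrow} k[z](d-ab) \right), \qquad 0 < b < e.
 \end{displaymath}
 Let $K$ be the Koszul factorization of $f$. Viewed as a factorization of $w$ on which the $x_i$ act by zero, $L_b$ is the exterior product $k \boxtimes L_b$. By Lemma~\ref{lemma: K}, this is isomorphic to $K_b := K \boxtimes L_b$. The latter is reduced, with $\rho(K_b) = 2^{n+1}$.

 We check that $K_b$ is indecomposable. Computing maps from $K \boxtimes L_b$ to $k \boxtimes L_b$, we find that the morphisms from $K_b$ to its twists and shifts form the tensor product of $\Lambda^\bullet V^\vee$ with the corresponding space for $L_b$. The even morphisms of $L_b$ are spanned by powers of $z$. The odd ones are multiples of a morphism of charge $|e-2b|/e$. All of these charges are nonnegative, while $\Lambda^j V^\vee$ has positive charge for $j > 0$. An endomorphism of $K_b$ is even and has charge zero, so it is a scalar.

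 By the Krull-Schmidt theorem, every object of $\cT$ is a sum of twists and shifts of the objects $K_b$. In particular, $2^{n+1}$ divides its reduced rank. If $\cT \neq 0$, then it contains some $K_b(i)$. It then contains the cone of
 \begin{displaymath}
  (\varphi_d \boxtimes 1)(i) : K_b(i) \longrightarrow K_b(i)[d-2].
 \end{displaymath}
 By Lemma~\ref{lemma: cone}, this cone has reduced rank $2^{n+2} - 2^{n-d+2}$, which is not divisible by $2^{n+1}$. Hence $\cT = 0$.
\end{proof}

For example, Theorem~\ref{thm: covers} applies to every double cover of $\PP^{4r}$, $r \geq 1$, branched along a smooth quartic.

\begin{remark}
 For a Fano hypersurface of dimension at least three with $m \geq 2$, Theorem~\ref{thm: annihilation intro} reduces indecomposability to showing that no nonzero semi-orthogonal component is annihilated by all forms of degree $m$. We have no analog of Proposition~\ref{prop: classification} for forms of degree two or more, and our argument stops there.
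\end{remark}

\end{document}
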